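\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\seq}{\subseteq}

\title{\bf Subspaces, linear equations, and Motzkin paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_q(n)$ be the poset of subspaces of $\F_q^n$. Farley and Srinivasan
attached a Motzkin path to every subspace. They proved that the subspaces with
a given path $P$ split into $(q-1)^{|P|}w(P,q)$ symmetric Boolean subsets,
where $|P|$ counts the down steps and $w(P,q)$ is a product of step weights.

We give a short, self-contained proof. The number $(q-1)^{|P|}w(P,q)$ counts
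labellings of the steps of $P$ by vectors. Each labelling defines a triangular
system of linear equations, one for each horizontal or down step. Dropping the
equations of the horizontal steps in all possible ways gives a symmetric
Boolean subset, and every subspace arises exactly once. The construction is
explicit and works over any field.
\end{abstract}

\section{Introduction}

The proof in this paper is built from two ingredients:

(i) The description of a subspace, familiar in coding theory
{\bf\cite{f,ft}}, by a sequence of subquotients, one for each initial segment
of the coordinates.

(ii) A matching lemma of Vogt and Voigt {\bf\cite{vv}}, for which we give a
closed formula.

The first lets us build a subspace one coordinate at a time, as a branch in a
tree. The second pairs off the two kinds of horizontal step in this tree, so
that the two members of a pair differ only in whether one linear equation is
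imposed. Together they yield the theorem of Farley and Srinivasan
{\bf\cite{fs}} in a form where
\begin{itemize}
\item the number of blocks is a product of independent choices, and
\item each block is Boolean because its equations are linearly independent.
\end{itemize}

We now give the definitions and the statement.

Let $F=\F_q$ and $[n]=\{1,\ldots,n\}$. Write $B(n)$ for the poset of subsets of
$[n]$, and $B_q(n)$ for the poset of subspaces of $F^n$, ranked by dimension. A
subset of $B_q(n)$ is {\em symmetric Boolean} if, for some $d$, it has a least
element of rank $d$, has a greatest element of rank $n-d$, and is isomorphic to
$B(n-2d)$ in the induced order. A partition of $B_q(n)$ into such subsets is a
{\em symmetric Boolean decomposition} (SBD). A partition into saturated chains,
each running from some rank $d$ to rank $n-d$, is a {\em symmetric chain
decomposition} (SCD). Boolean algebras have explicit SCDs {\bf\cite{btk,gk}},
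so an explicit SBD refines to an explicit SCD.

The existence of an SCD of $B_q(n)$ is due to Griggs {\bf\cite{g}}. Vogt and
Voigt {\bf\cite{vv}} constructed one, answering a question of Greene and
Kleitman {\bf\cite{gk}}. Building on their work, Farley and Srinivasan
{\bf\cite{fs}} obtained an explicit SBD, whose existence had been asked about
by Bj\"orner {\bf\cite[Exercise 7.36]{b}}.

Read a word $s_1\cdots s_n$ in the letters $U,H,D$ as a path that starts at
height $0$ and whose steps change the height by $1,0,-1$ respectively. It is a
{\em Motzkin path} if it ends at height $0$ and no height is negative. Let
$\cM(n)$ be the set of these paths, and let $|P|$ be the number of $D$'s in
$P$. A step $U$, $H$, or $D$ that starts at height $t$ has weight
$$1,\qquad q^t,\qquad\mbox{or}\qquad q^{t-1}+q^t+\cdots+q^{2t-2}$$
respectively, and $w(P,q)$ is the product of these weights over $P$. For
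example, $w(UUDHD,q)=(q+q^2)q$.

For $X\in B_q(n)$, let $\cL(X)$ be the set of positions at which some vector of
$X$ has its first nonzero coordinate. Define $\cR(X)$ in the same way using
last nonzero coordinates. Put $\Psi(X)=s_1\cdots s_n$, where
$$s_j=\begin{cases}
U,& j\in\cL(X)\setminus\cR(X),\\
D,& j\in\cR(X)\setminus\cL(X),\\
H,&\mbox{otherwise.}\end{cases}$$

\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{fs}}]\label{main}
The map $\Psi$ takes $B_q(n)$ into $\cM(n)$. For every $P\in\cM(n)$, the fibre
$\Psi^{-1}(P)$ can be partitioned into $(q-1)^{|P|}w(P,q)$ symmetric Boolean
subsets, each running from rank $|P|$ to rank $n-|P|$.
\end{theorem}

Counting the subspaces of dimension $k$ block by block gives the following.

\begin{corollary}[{\cite[Theorem 1.1]{fs}}]
For $0\le k\le n$,
$$\binom{n}{k}_q=\sum_{P\in\cM(n)}(q-1)^{|P|}w(P,q)\binom{n-2|P|}{k-|P|}.$$
\end{corollary}

The proof in {\bf\cite{fs}} works with echelon forms. It counts the bottom
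elements of the blocks by one induction. It then defines insertion and deletion
of a pivot, using lexically first bases and the inverse of a rank one update,
and proves that these operations preserve $\Psi$ and undo each other. A further
induction shows that insertions at several columns respect inclusion. Here all
of this is replaced by one bijection, Theorem \ref{bij}.

In Section 2 we set up the tree and prove three short lemmas. In Section 3 we
write down the blocks, prove Theorem \ref{main}, and derive an algorithm for an
SCD. Section 4 poses a problem. The proofs use only elementary linear algebra.

\medskip\noindent{\bf Remark} The quotients $X^j/X_j$ of Section 2 are the
state spaces of the minimal trellis of the linear code $X$ {\bf\cite{f,ft}}.
Their relation to first and last nonzero positions, and the four kinds of
trellis section, are standard {\bf\cite{kd,ks}}. In {\bf\cite{fs}} they appear
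as the ranks of certain submatrices and as four kinds of column. Lemma
\ref{match}, and the idea of using it at horizontal steps, come from
{\bf\cite{vv}}. Encoding objects by labelled Motzkin paths is classical; see
{\bf\cite{fl}}. What we add is a choice of coordinates on the state spaces that
is the same for all members of a block, so that one system of equations
describes the whole block.

\section{Subquotients and Motzkin Paths}

We write a vector of $F^{j+1}$ as $(u,z)$, with $u\in F^j$ and $z\in F$. The
usual dot product is written $x\cdot y$, and $F^0=0$.

A {\em node of level $j$} is a pair $(V,W)$ of subspaces $V\seq W\seq F^j$. Its
{\em height} is $\dim W-\dim V$. The {\em parent} of a node $(V',W')$ of level
$j+1$ is the node $(V,W)$ of level $j$ given by
$$V=\{u:(u,0)\in V'\},\qquad W=\{u:(u,z)\in W'\mbox{ for some }z\}.$$
This makes the nodes into a tree, rooted at the unique node of level $0$.

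The nodes of level $n$ and height $0$ are the pairs $(X,X)$ with $X\in B_q(n)$.
Call the path from the root to $(X,X)$ the {\em branch} of $X$. Its node of
level $j$ is $(X_j,X^j)$, where
$$X_j=\{u\in F^j:(u,0,\ldots,0)\in X\}$$
and $X^j$ is the projection of $X$ on the first $j$ coordinates.

\begin{lemma}\label{height}
The height of $\Psi(X)$ after $j$ steps is the height of the node $(X_j,X^j)$.
In particular, $\Psi(X)\in\cM(n)$.
\end{lemma}

\begin{proof}
The last coordinate is a linear form on $X_j$ with kernel $X_{j-1}\oplus0$, and
this form is nonzero exactly when $j\in\cR(X)$. Forgetting the last coordinate
maps $X^j$ onto $X^{j-1}$. The kernel has dimension $1$ if $j\in\cL(X)$, and
dimension $0$ otherwise. Hence
$$\dim X_j=|\cR(X)\cap[j]|,\qquad \dim X^j=|\cL(X)\cap[j]|.$$
So $\dim X^j-\dim X_j$ is the number of $U$'s minus the number of $D$'s among
the first $j$ steps. It is nonnegative, and it is $0$ for $j=n$.
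\end{proof}

Next we list the children of a node. For $b,c\in F^t$, define a line and a
hyperplane in $F^{t+1}$ by
$$\ell_b=\{(zb,z):z\in F\},\qquad K_c=\{(x,x\cdot c):x\in F^t\}.$$
Note that $\ell_b\seq K_c$ if and only if $b\cdot c=1$.

\begin{lemma}\label{children}
Let $(V,W)$ be a node of height $t$, and let $\sigma:W\to F^t$ be a linear
surjection with kernel $V$. Define $\Sigma:W\oplus F\to F^{t+1}$ by
$\Sigma(u,z)=(\sigma(u),z)$. The children of $(V,W)$ are the nodes
$(\Sigma^{-1}(\bar V),\Sigma^{-1}(\bar W))$, each occurring once, where
$(\bar V,\bar W)$ runs through the following list:
$$\begin{array}{ll}
\mbox{height }t+1: & (0,F^{t+1});\\[2pt]
\mbox{height }t: & (0,K_c)\mbox{ for }c\in F^t,\quad
                   (\ell_b,F^{t+1})\mbox{ for }b\in F^t;\\[2pt]
\mbox{height }t-1: & (\ell_b,K_c)\mbox{ for }b,c\in F^t\mbox{ with }b\cdot c=1.
\end{array}$$
\end{lemma}

\begin{proof}
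Every child $(V',W')$ satisfies $V\oplus0\seq V'\seq W'\seq W\oplus F$. Since
$\Sigma$ is onto with kernel $V\oplus0$, taking preimages under $\Sigma$ is a
height preserving bijection from the nodes $(\bar V,\bar W)$ of level $t+1$ to
the nodes satisfying these inclusions. The parent of the preimage of
$(\bar V,\bar W)$ is the preimage under $\sigma$ of the parent of
$(\bar V,\bar W)$. So we get a child of $(V,W)$ exactly when $(\bar V,\bar W)$
has parent $(0,F^t)$.

This says that $\bar V$ meets the hyperplane $F^t\oplus0$ trivially and that
$\bar W$ projects onto $F^t$. The first condition means that $\bar V$ is $0$ or
some $\ell_b$. The second means that $\bar W$ is $F^{t+1}$ or the graph $K_c$
of some linear form. Requiring $\bar V\seq\bar W$ gives the list.
\end{proof}

The last lemma matches the two kinds of children of height $t$. Up to a sign it
is the lemma of {\bf\cite{vv}} recalled in {\bf\cite[Lemma 3.7]{fs}}, where it
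is proved by recursion on $t$. We use only the one dimensional map from that
proof.

\begin{lemma}\label{match}
For each $t\ge0$ there is a bijection $\phi:F^t\to F^t$ such that
$b\cdot\phi(b)\ne1$ for all $b$.
\end{lemma}

\begin{proof}
Let $\mu(0)=1$ and $\mu(a)=1+a^{-1}$ for $a\ne0$. Then $\mu$ permutes $F$.
Also $a\mu(a)\ne1$, since this product is $0$ for $a=0$ and is $a+1$ otherwise.
For $b=(a_1,\ldots,a_t)$ put
$$\phi(b)=\begin{cases}
(a_2,-a_1,\ldots,a_t,-a_{t-1}),& t\mbox{ even},\\
(a_2,-a_1,\ldots,a_{t-1},-a_{t-2},\mu(a_t)),& t\mbox{ odd}.\end{cases}$$
This is a bijection, and $b\cdot\phi(b)$ equals $0$ or $a_t\mu(a_t)$.
\end{proof}

\section{Linear Equations and Motzkin Paths}

Fix $P=s_1\cdots s_n\in\cM(n)$. Let $h_j$ be its height after $j$ steps, and
let $H(P)$ and $D(P)$ be the sets of positions of its horizontal and down
steps. Thus $|H(P)|=n-2|P|$.

A {\em labelling} $\lambda$ of $P$ assigns to each $j\in H(P)\cup D(P)$ a pair
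of vectors $b_j,c_j\in F^t$, where $t=h_{j-1}$, such that
$$c_j=\phi(b_j)\ \mbox{ if }s_j=H,\qquad b_j\cdot c_j=1\ \mbox{ if }s_j=D.$$
A horizontal step has $q^t$ possible labels. A down step has
$$(q^t-1)q^{t-1}=(q-1)(q^{t-1}+\cdots+q^{2t-2})$$
possible labels. Therefore
\begin{equation}\label{count}
P\mbox{ has exactly }(q-1)^{|P|}w(P,q)\mbox{ labellings.}
\end{equation}

Given $\lambda$, define linear maps $\tau_j:F^{h_{j-1}+1}\to F^{h_j}$ by
$$\tau_j(x,z)=\begin{cases}
(x,z),& s_j=U,\\
x-zb_j,& s_j=H,\\
x-zb_j\mbox{ with one coordinate deleted},& s_j=D,\end{cases}$$
where the deleted coordinate is the last one at which $c_j$ is nonzero. Define
linear maps $\sigma_j:F^j\to F^{h_j}$ by $\sigma_0=0$ and
$$\sigma_j(u,z)=\tau_j(\sigma_{j-1}(u),z).$$
Each $j\in H(P)\cup D(P)$ now gives a homogeneous linear equation in the
unknowns $z_1,\ldots,z_n$:
$$E_j:\qquad z_j=\sigma_{j-1}(z_1,\ldots,z_{j-1})\cdot c_j.$$
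For $J\seq H(P)$, let $X(\lambda,J)\seq F^n$ be the solution space of the
equations $E_j$ with $j\notin J$.

The equations depend on $\lambda$ but not on $J$. There are $n-|P|$ of them,
and they are linearly independent, because $E_j$ expresses $z_j$ in terms of
earlier unknowns. Consequently
\begin{equation}\label{boolean}
\dim X(\lambda,J)=|P|+|J|,\qquad
X(\lambda,I)\seq X(\lambda,J)\iff I\seq J.
\end{equation}

\begin{example}
Take $P=UHHD$. A labelling has the form $(a,\phi(a))$, $(b,\phi(b))$,
$(c^{-1},c)$, with $a,b,c\in F$ and $c\ne0$. The equations are
$$\begin{array}{ll}
E_2:& z_2=\phi(a)\,z_1,\\
E_3:& z_3=\phi(b)\,(z_1-az_2),\\
E_4:& z_4=c\,(z_1-az_2-bz_3).
\end{array}$$
The block consists of the hyperplane $E_4$, the two planes obtained by adding
$E_2$ or $E_3$, and the line obtained by adding both. The line is spanned by
$$(1,\ \phi(a),\ \alpha\phi(b),\ \alpha\beta c),\qquad\mbox{where }
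\alpha=1-a\phi(a),\quad\beta=1-b\phi(b).$$
Lemma \ref{match} makes the last coordinate nonzero, as it must be for the path
of this line to be $UHHD$.
\end{example}

\begin{theorem}\label{bij}
The map $(\lambda,J)\mapsto X(\lambda,J)$ is a bijection from the pairs
consisting of a labelling $\lambda$ of $P$ and a subset $J\seq H(P)$ onto
$\Psi^{-1}(P)$.
\end{theorem}

\begin{proof}
Think of $(\lambda,J)$ as a sequence of choices. At step $j$ we choose the
label, if there is one, and for a horizontal step we also choose whether
$j\in J$. Write $t,b,c$ for $h_{j-1},b_j,c_j$, and attach to this choice the
pair
$$(\bar V_j,\bar W_j)=\begin{cases}
(0,F^{t+1}),& s_j=U,\\
(0,K_c),& s_j=H,\ j\notin J,\\
(\ell_b,F^{t+1}),& s_j=H,\ j\in J,\\
(\ell_b,K_c),& s_j=D.\end{cases}$$
We need two facts about these pairs.

(a) {\em The choices at step $j$ correspond bijectively to the pairs of height
$h_j$ listed in Lemma \ref{children}.} This holds because $\phi$ is a
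bijection.

(b) {\em The restriction of $\tau_j$ to $\bar W_j$ has kernel $\bar V_j$ and
image $F^{h_j}$.} Since $\dim\bar W_j-\dim\bar V_j=h_j$, it is enough to check
the kernel. For $s_j=U$ the map is the identity. The map $(x,z)\mapsto x-zb$
has kernel $\ell_b$. This settles both cases with $s_j=H$, because there
$b\cdot c\ne1$ and so $\ell_b\cap K_c=0$. For $s_j=D$ and $(x,z)\in K_c$ we
have $(x-zb)\cdot c=z-z=0$. So the deleted coordinate of $x-zb$ vanishes
whenever the others do, and the kernel is again $\ell_b$.

Let $W_j\seq F^j$ be the solution space of the equations $E_i$ with $i\le j$
and $i\notin J$, and let $V_j=W_j\cap\ker\sigma_j$. We show by induction on $j$
that $\sigma_j(W_j)=F^{h_j}$, identifying the node $(V_j,W_j)$ as we go. The
case $j=0$ is trivial. Assume the claim for $j-1$, and let $\Sigma$ be the map
of Lemma \ref{children} for the node $(V_{j-1},W_{j-1})$ and the restriction of
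$\sigma_{j-1}$ to $W_{j-1}$. On $W_{j-1}\oplus F$, the equation $E_j$ says that
$\Sigma(u,z)\in K_c$. It is imposed exactly when $\bar W_j=K_c$, and in the
other cases $\bar W_j=F^{t+1}$. Hence $W_j=\Sigma^{-1}(\bar W_j)$. Since
$\Sigma$ is onto and $\sigma_j=\tau_j\circ\Sigma$ on $W_j$, fact (b) gives
$\sigma_j(W_j)=F^{h_j}$ and
\begin{equation}\label{child}
(V_j,W_j)=(\Sigma^{-1}(\bar V_j),\Sigma^{-1}(\bar W_j)).
\end{equation}

The node $(V_{j-1},W_{j-1})$ and the map $\Sigma$ depend only on the first
$j-1$ choices. By (a), (\ref{child}), and Lemma \ref{children}, the choices at
step $j$ produce each child of this node of height $h_j$ exactly once. So
$(\lambda,J)\mapsto(V_j,W_j)_{0\le j\le n}$ is a bijection onto the set of
paths in the tree that descend from the root through nodes of heights
$h_0,\ldots,h_n$. As $h_n=0$, Lemma \ref{height} shows that these paths are
precisely the branches of the subspaces in $\Psi^{-1}(P)$. The path of
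$(\lambda,J)$ is the branch of $W_n=X(\lambda,J)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}} Lemma \ref{height} gives the first
assertion. By Theorem \ref{bij}, the sets
$$\{X(\lambda,J):J\seq H(P)\},$$
one for each labelling $\lambda$, partition $\Psi^{-1}(P)$. By (\ref{boolean}),
each is symmetric Boolean and runs from rank $|P|$ to rank $n-|P|$. By
(\ref{count}), there are $(q-1)^{|P|}w(P,q)$ of them. \hfill$\Box$

\medskip
The set $J$ can be read off from $X=X(\lambda,J)$. We have $X_j=V_j$, and
(\ref{child}) gives $\dim V_j-\dim V_{j-1}=\dim\bar V_j$. So a horizontal step
$j$ lies in $\cR(X)$ if and only if $j\in J$, that is, $J=\cL(X)\cap\cR(X)$.
The bottom elements of the blocks are therefore the subspaces with
$\cL(X)\cap\cR(X)=\emptyset$, which are called primary in {\bf\cite{fs}}.

The proof also recovers $\lambda$ from $X$, and this gives an explicit SCD. On
the subsets of $H(P)$ we use the SCD given by the bracketing rule of
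{\bf\cite{gk}}.

\medskip\noindent{\bf Algorithm} {\em (Successor in an SCD of $B_q(n)$)}

\noindent{\bf Input:} A subspace $X$ of $F^n$.

\noindent{\bf Output:} The next subspace on the chain through $X$, if there is
one.

\noindent{\bf Method:}
\begin{enumerate}
\item Compute the nodes $(X_j,X^j)$. Their heights give $P=\Psi(X)$.
\item For $j=1,\ldots,n$, apply $(u,z)\mapsto(\sigma_{j-1}(u),z)$ to
$(X_j,X^j)$ to get $(\bar V_j,\bar W_j)$. Read off the choice made at step $j$,
and form $\sigma_j$. This finds $(\lambda,J)$.
\item If $J$ ends its chain of subsets of $H(P)$, report that $X$ ends its
chain. Otherwise let $J\cup\{i\}$ be the next subset, and output
$X(\lambda,J\cup\{i\})$, obtained by dropping the equation $E_i$.
\end{enumerate}

\noindent{\bf Remark} The finiteness of $F$ was used only in (\ref{count}).
Theorem \ref{bij} and (\ref{boolean}) thus give an explicit SBD of the lattice
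of subspaces of $F^n$ for every field $F$, with blocks indexed by labelled
Motzkin paths. This recovers the extension to arbitrary fields noted in
{\bf\cite{fs}}.

\section{A Problem}

Let $X^\perp$ be the orthogonal space of $X$ under the dot product. Then
$(X^\perp)_j=(X^j)^\perp$ and $(X^\perp)^j=(X_j)^\perp$, so
$\Psi(X^\perp)=\Psi(X)$ by Lemma \ref{height}. Thus $X\mapsto X^\perp$ is an
order reversing involution of each fibre of $\Psi$. Our blocks depend on the
choice of $\phi$, and we have not tried to make them compatible with this
involution. For which $q$ and $n$ can the partition in Theorem \ref{main} be
chosen so that $X\mapsto X^\perp$ carries blocks to blocks?

\end{document}
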